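\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mathsf C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\title{Sharp thresholds for the layers occupied by a sparse antichain in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jenssen, Malekshahian and Park showed that almost all antichains of size $\beta\binom{n}{\lfloor n/2\rfloor}$ in the Boolean lattice lie in three central layers once $\beta\ge C\log^2n/\sqrt n$, and conjectured that $\beta=\tilde\Omega(1/n)$ suffices. We prove this conjecture, and show that for $\beta\sim c/n$ the transition occurs at an explicit constant $c=5.97\ldots$. For every fixed $k$ we also find the sharp threshold, of order $n^{-k}$, above which an antichain drawn from the hard-core measure lies in $k+2$ central layers. The same conclusions hold for antichains of a prescribed size outside explicit exceptional ranges.
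\end{abstract}

\section{Introduction}

Let $B_n$ be the lattice of subsets of $[n]$, let $L_j=\binom{[n]}{j}$ be its $j$th layer, and put $N=\binom n{\lfloor n/2\rfloor}$. By Sperner's theorem the largest antichains in $B_n$ are the middle layers. The asymptotic solution of Dedekind's problem by Korshunov \cite{Kor} and Sapozhenko \cite{Sap} shows that a typical antichain also stays close to the middle. We ask what happens for antichains that are much smaller than $N$.

Call the consecutive layers $L_i,\dots,L_{i'}$ \emph{central} if $|i+i'-n|\le1$. Balogh, Mycroft and Treglown \cite{BMT} estimated the logarithm of the number of antichains of size $\beta N$ for polynomially small $\beta$. The following structural result is due to Jenssen, Malekshahian and Park.

\begin{theorem}[{\cite[Theorem 1.5]{JMP}}]\label{t:old}
There is a constant $C$ such that, for $C\log^2n/\sqrt n<\beta\le1$, almost all antichains of size $\lfloor\beta N\rfloor$ lie in three central layers.
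\end{theorem}

They conjectured that $\beta=\tilde\Omega(1/n)$ is enough \cite[Conjecture 9.1]{JMP}, and more generally that $\beta=\tilde\Omega(n^{-k})$ forces $2k+1$ central layers \cite[Conjecture 9.2]{JMP}. Our first result proves the former conjecture and locates the transition. For $k\ge1$ define
\[
x_k=2(k+1)\ln2,\qquad y_k\in(0,1)\ \text{ with }\ y_ke^{-y_k}=x_ke^{-x_k},
\]
\[
a_k=x_ke^{y_k},\qquad b_k=x_k+y_k+(k-1)a_k .
\]

\begin{theorem}\label{t:three}
There is a constant $C$ such that the proportion of antichains of size $m=\beta N$ that lie in three central layers tends to
\[
\begin{cases}
1&\text{if }\beta\ge C\ln n/n,\\
1&\text{if }\beta n\to c\in(2b_1,\infty),\\
0&\text{if }\beta n\to c\in(0,2b_1)\setminus\{4\}.
\end{cases}
\]
Here $2b_1=5.97\ldots$.
\end{theorem}

This is the first of an infinite sequence of transitions. Write $D_j=(n/2)^j/j!$. We say that an antichain \emph{occupies} the layers that it meets.

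\begin{theorem}\label{t:size}
For each $k\ge1$ there is a constant $C$ with the following property. Let $m=\beta N$, where $\beta D_k\to b\in(0,\infty]$ and $\beta D_{k-1}\to0$. If $b<\infty$, assume $b\ne2+(k-1)e$. If $b=\infty$, assume $\beta D_k\ge C\ln n$. Then almost all antichains of size $m$ lie in $k+3$ central layers. They occupy exactly $k+3$ central layers if $b<b_k$, and exactly $k+2$ central layers if $b>b_k$.
\end{theorem}

So the correct number of layers for $\beta=\tilde\Omega(n^{-k})$ is $k+2$, rather than $2k+1$. Theorem~\ref{t:size} does not cover every size, however. It omits $\beta D_k\to2+(k-1)e$, and the range in which $\beta D_k$ tends to infinity but stays below $C\ln n$. Hence it proves \cite[Conjecture 9.2]{JMP} only when, for each $1\le j<k$, $\beta$ avoids these two ranges of order $\tilde\Theta(n^{-j})$.

There are no such exceptions when the size is allowed to fluctuate. For a finite poset $U$ and $\lam>0$, let $Z(U,\lam)=\sum_A\lam^{|A|}$, summed over the antichains of $U$. The \emph{hard-core measure} is $\mu_{U,\lam}(A)=\lam^{|A|}/Z(U,\lam)$.

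\begin{theorem}\label{t:main}
Fix $k\ge1$, and suppose that $\lam D_k\to a\in(0,\infty]$ and $\lam D_{k-1}\to0$. With high probability, a sample from $\mu_{B_n,\lam}$ lies in $k+3$ central layers. It occupies exactly $k+3$ central layers if $a<a_k$, and exactly $k+2$ central layers if $a>a_k$.
\end{theorem}

Every sequence with $n^{-O(1)}\le\lam=o(1)$ has a subsequence of this form. Thus, among all such $\lam$, the value $a_k/D_k$ is a sharp threshold for lying in $k+2$ central layers. In particular, the hard-core form of both conjectures holds throughout this range.

\subsection{Methods and related work}

Theorem~\ref{t:old} was proved with graph containers and the cluster expansion. Containers have also determined the largest antichains in a random subfamily of $B_n$ of constant density; see Balogh and Krueger \cite{BK} and Yang \cite{Yang}. The closest work at the scale $1/n$ is that of Hadas and Peled \cite{HP}. They used entropy to prove long-range order for the hard-core model on the $d$-dimensional hypercube when $\lam\ge C\log d/d$, and reflection positivity to pass to $\mathbb Z^d$. Entropy was applied to Dedekind's problem by Kahn \cite{Kahn}.

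Our main tool, Lemma~\ref{l:chain}, is a chessboard estimate in the sense of \cite{FILS}. The reflections are the transpositions of $[n]$, and the squares of the chessboard are the maximal chains. The lemma is an entropy form of the argument by which Conlon and Lee \cite{CL} proved that reflection hypergraphs are weakly norming. For the use of reflection positivity to justify mean-field theory, see Biskup and Chayes \cite{BC}.

We borrow three further ideas. These are the spectral net used for mean-field free energies (as in \cite{BM}), the exchange of disagreement components between two samples \cite{BS,She}, and the embedding of $B_n$ in a larger lattice \cite{HK,JMP}.

\subsection{Proof overview and structure of the paper}

After the preliminaries of Section~\ref{s:pre}, we work in a bounded number of layers. In Section~\ref{s:free} we compute $\ln Z$ to first order. The optimal vectors of layer densities, which we call \emph{phases}, are supported on $k$ or $k+1$ consecutive layers. Section~\ref{s:order} shows that a sample resembles one and the same phase near every vertex.

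All translates of a phase are equally good to first order. In Section~\ref{s:central} we compare them to relative order $1/n$, show that the central ones win, and discard the remaining layers of $B_n$. Theorem~\ref{t:main} then comes down to whether the two layers next to the support of the phase are met, which we decide in Section~\ref{s:main}. Section~\ref{s:size} treats a fixed size.

\subsection{A note on asymptotic notation}

Limits are taken as $n\to\infty$. Implicit constants may depend on $k$, on $a$, and on any parameter declared to be fixed. We omit floors and ceilings. An event is \emph{negligible} if, for every fixed $C$, its probability is at most $e^{-n^C}$ for large $n$.

\section{Preliminaries}\label{s:pre}

The \emph{level} of a vertex $v\in B_n$ is $|v|$. Two vertices are \emph{comparable} if one strictly contains the other, and $\Gamma_j(v)$ is the set of elements of $L_j$ comparable with $v$. A set $A$ \emph{hits} $v$ if $v$ is equal to or comparable with an element of $A$. The distance between $u$ and $v$ is $|u\triangle v|$, and $B(v,R)$ is the ball of radius $R$. We write $L_J=\bigcup_{j\in J}L_j$.

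For an antichain $I$, let $F$ be the set of vertices comparable with no element of $I$. We use the following \emph{Gibbs property} of the hard-core measure. Given $I\setminus L_j$, the set $F\cap L_j$ is determined, and $I\cap L_j$ contains each of its elements independently with probability $\lam/(1+\lam)$.

We need three standard results.

\begin{itemize}
\item \emph{Bounded differences} \cite[Corollary 1.4]{War}. Let $g$ be a function of independent indicators, each of mean at most $\lam$, and suppose that changing the indicator $v$ changes $g$ by at most $c_v$. If $\max c_v\le\gamma$ and $\lam\sum c_v=O(1)$, then for fixed $\eps>0$,
\begin{equation}\label{e:bd}
\P(|g-\E g|\ge\eps)\le2e^{-\Omega(1/\gamma)} .
\end{equation}
\item \emph{Containers} \cite{KW}. In a graph on $h$ vertices, every independent set lies in one of at most $\sum_{i\le h/\Delta}\binom hi$ sets that induce maximum degree less than $\Delta$.
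\item \emph{Shadows.} If $i,j=n/2+O(1)$ are distinct and $A\subseteq L_i$ has size at most $n^2$, then $|\bigcup_{v\in A}\Gamma_j(v)|=\Omega(n^{|i-j|}|A|)$. This follows from the Kruskal--Katona theorem in the form of \cite[Problem 13.31]{Lov}.
\end{itemize}

\subsection{The mean-field equations}

Put $\sigma(t)=t\ln(e/t)$. For $a<\infty$ let $\varphi(t)=e^{-at}$, let $\xi$ be the largest fixed point of $\varphi\circ\varphi$, and let $\eta=\varphi(\xi)$. Write $x=a\xi$, $y=a\eta$ and $\kappa=a\xi\eta$. Then $\sigma(\xi)=\xi+\kappa$ and $\sigma(\eta)=\eta+\kappa$. For $a=\infty$ we set $\xi=1$ and $\eta=\kappa=0$.

\begin{lemma}\label{l:mf}
Let $a<\infty$. The maximizers of $\sigma(s)+\sigma(t)-ast$ on $[0,\infty)^2$ are $(\xi,\eta)$ and $(\eta,\xi)$. We have $\xi>\eta$ if and only if $a>e$. Also $y\le1$, and $xy<1$ unless $a=e$, in which case $x=y=1$. Both $x$ and $x+y$ increase continuously and strictly from $0$ to $\infty$ with $a$, and $(x,y)=(x_k,y_k)$ at $a=a_k$.
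\end{lemma}

\begin{proof}
A maximizer is interior, so it satisfies $s=\varphi(t)$ and $t=\varphi(s)$. There is one solution with $s=t$. It satisfies $ase^{as}=a$, and its Hessian is indefinite when $as>1$, that is, when $a>e$. A solution with $a(s-t)=2u>0$ has
\[
as=u(\coth u+1),\qquad at=u(\coth u-1),\qquad a=\frac{u}{\sinh u}\,e^{u\coth u}.
\]
The last expression has logarithmic derivative $1/u-u/\sinh^2u>0$, and it increases from $e$ to $\infty$. Such a solution therefore exists exactly when $a>e$, and it is unique. It has $a^2st=(u/\sinh u)^2<1$. The assertions follow.
\end{proof}

\subsection{A monotonicity lemma}

For antichains $I$ and $J$, the \emph{components} of $(I,J)$ are the components of the comparability graph on $I\triangle J$. Exchanging $I$ and $J$ on a component gives another pair of antichains, with the same components and the same total size. Since $I\cup J$ has no chain of three elements, each component is \emph{oriented}: the upper endpoints of all its edges belong to the same one of $I$ and $J$.

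\begin{lemma}\label{l:mono}
Let $S\subseteq U$ be down-sets and let $W$ be an up-set in a finite poset. Then $\mu_{U,\lam}(I\cap S=\emptyset)\le\mu_{W,\lam}(I\cap S=\emptyset)$.
\end{lemma}

\begin{proof}
Take antichains $I\subseteq U\setminus S$ and $J\subseteq W$, and exchange them on every component that meets $S$. In such a component $I$ lies above $J$, because $S$ is a down-set disjoint from $I$. Hence the new pair satisfies $I'\subseteq U$ and $J'\subseteq W\setminus S$. The map is injective, so $Z(U\setminus S,\lam)Z(W,\lam)\le Z(U,\lam)Z(W\setminus S,\lam)$.
\end{proof}

\subsection{An entropy inequality for maximal chains}

Let $\ch=(\ch_0,\dots,\ch_n)$ denote a uniformly random maximal chain. For a function $p$ on $B_n$, write $p|_\ch=(p(\ch_j))_j$. For a vector $r\ge0$ with $\sum r_j\le1$, let $H^*(r)$ be the largest entropy of a random antichain that contains each $v$ with probability $r_{|v|}$. Such random antichains exist: take the whole of $L_j$ with probability $r_j$.

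\begin{lemma}\label{l:chain}
If $I$ is a random antichain and $p(v)=\P(v\in I)$, then $H(I)\le\E\,H^*(p|_\ch)$.
\end{lemma}

\begin{proof}
Put $G(I)=H(I)-\E H^*(p|_\ch)$. For $i\ne j$, let $V_{ij}$ consist of the sets containing $i$ but not $j$, and let $V_0=B_n\setminus(V_{ij}\cup V_{ji})$. The transposition $(i\,j)$ fixes $V_0$ pointwise, and no element of $V_{ij}$ is comparable with an element of $V_{ji}$. Let $f_{ij}$ apply this transposition on $V_{ji}$ and fix all other sets.

Define $I^{ij}$ by replacing $I\cap V_{ji}$ with the transposed image of a copy of $I\cap V_{ij}$ that is conditionally independent given $I\cap V_0$. This is an antichain with marginals $p\circ f_{ij}$, and
\[
H(I^{ij})=H(I\cap V_0)+2H(I\cap V_{ij}\mid I\cap V_0).
\]
Hence $H(I^{ij})+H(I^{ji})\ge2H(I)$. Moreover, $f_{ij}(\ch)$ is uniform among the maximal chains in which $i$ appears before $j$. It follows that $2G(I)\le G(I^{ij})+G(I^{ji})$.

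Now maximize $G$ over the compact set of laws whose marginals are $p\circ f$ for some composition $f$ of the maps $f_{ij}$. If $I'$ is a maximizer, then so is every $(I')^{ij}$. Some composition of the $f_{ij}$ sends each set $v$ to $\{1,\dots,|v|\}$, as in bubble sort. So there is a maximizer whose marginals are constant on layers, and for it $G\le0$ by the definition of $H^*$.
\end{proof}

\section{The free energy}\label{s:free}

From now on $k$, $\lam$ and $a$ are as in Theorem~\ref{t:main}. In particular, $\lam=\Omega(n^{-k})$. Put
\[
M=k+6,\quad \Lambda=\{j:|j-n/2|\le M\},\quad V=L_\Lambda,\quad \mu=\mu_{V,\lam},\quad Z=Z(V,\lam).
\]
Vertices belong to $V$ unless stated otherwise. Each layer of $V$ has size $(1+o(1))N$, and $|\Gamma_j(v)|=(1+o(1))D_{|j-|v||}$ for $j\ne|v|$. We treat the two parities of $n$ separately and label $\Lambda$ relative to $\lfloor n/2\rfloor$, so that $\R^\Lambda$ is a fixed space.

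For a random antichain $I$, let $\Phi(I)=H(I)+\E|I|\ln\lam$. For $\theta\in\R^\Lambda$ and $U\subseteq V$, let $Z(U;\theta)$ be the partition function of $U$ with activity $\lam e^{\theta_j}$ on level $j$. By the variational principle, $\ln Z(U;\theta)$ is the maximum of $\Phi(I)+\E\sum_{v\in I}\theta_{|v|}$ over random antichains in $U$.

Let $f(r)$ be the maximum of $\Phi(I)$ over random antichains in $V$ with $\P(v\in I)=\lam r_{|v|}$. If $\P(v\in I)=\lam q(v)$, then Lemma~\ref{l:chain} and subadditivity of entropy give
\begin{equation}\label{e:chain}
\Phi(I)\le\E f(q|_\ch),\qquad f(r)\le\min\Big\{\ln Z,\ \lam\sum_j|L_j|\sigma(r_j)\Big\}.
\end{equation}
Applying the first inequality to the maximizer in the variational principle gives
\begin{equation}\label{e:dual}
\ln Z(U;\theta)\le\E\ln Z(L_{\{j:\,\ch_j\in U\}};\theta).
\end{equation}

Let $\mathcal R$ be the set of $r\in[0,\infty)^\Lambda$ supported within $k+1$ consecutive levels. With the convention $\infty\cdot0=0$, put
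\[
\Psi(r)=\sum_j\sigma(r_j)-a\sum_jr_jr_{j+k}.
\]
A \emph{phase} is a maximizer of $\Psi$ on $\mathcal R$. If $a<\infty$, the phases are $(\xi,1,\dots,1,\eta)$ and $(\eta,1,\dots,1,\xi)$, placed on any $k+1$ consecutive levels. If $a=\infty$, they are the indicators of $k$ consecutive levels. In both cases the maximum is $\Pi=\xi+\eta+\kappa+k-1$. We always denote the support of a phase $\rho$ by $[w,w']$.

\begin{lemma}\label{l:pressure}
We have $\ln Z\ge(\Pi-o(1))\lam N$. For each fixed $\theta$,
\[
\ln Z(V;\theta)\le\Big(\max_{r\in\mathcal R}\{\Psi(r)+\theta\cdot r\}+o(1)\Big)\lam N.
\]
\end{lemma}

\begin{proof}
For the lower bound, go down from a level $w+k$ to level $w$. Call a vertex available if it is not below a vertex already chosen. Choose each available vertex with probability $\lam\eta$ on the top level, and with probability $\lam$ on the other levels. A vertex is available with probability $1-o(1)$ above level $w$, and with probability at least $\xi-o(1)$ on level $w$. An available vertex chosen with probability $\lam t$ contributes $\lam\sigma(t)+O(\lam^2)$ to $\Phi$. Hence $\Phi\ge(\sigma(\eta)+k-1+\xi-o(1))\lam N$, as required.

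For the upper bound, join comparable vertices whose levels differ by more than $k$, and take containers with $\Delta=n^{k+1/2}$. There are $e^{o(\lam N)}$ of them. The chain $\ch$ contains an edge of a given container with probability $O(\Delta/n^{k+1})=o(1)$. By \eqref{e:dual} and the trivial bound $\ln Z(V;\theta)=O(\lam N)$, it is enough to treat $k+1$ consecutive levels $[w,w+k]$.

An interior level $j$ contributes at most $\lam|L_j|e^{\theta_j}$, and $e^{\theta_j}=\max_t\{\sigma(t)+\theta_jt\}$. It remains to bound $Z(L_w\cup L_{w+k};\theta)$. Write $\alpha=e^{\theta_{w+k}}$ and $\alpha'=e^{\theta_w}$.

Let $Q$ map a function on $L_{w+k}$ to its averages over the sets $\Gamma_{w+k}(u)$, $u\in L_w$. We use normalized $L^2$ norms. The entry of $Q^*Q$ at two vertices at distance $2i$ is $O(n^{-k-i})$, and it vanishes for $i>k$. Therefore $\operatorname{tr}(Q^*Q)^2=O(Nn^{-2k})$, so for fixed $\eps>0$ only $o(\lam N)$ singular values of $Q$ exceed $\eps$. Consequently the functions $Q\mathbf 1_S$, $S\subseteq L_{w+k}$, have a $2\eps$-net of size $e^{o(\lam N)}$.

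Let $A\subseteq L_{w+k}$ and $A'\subseteq L_w$ be the two parts of a sample from the corresponding Gibbs measure. Let $S$ be the set of vertices of $L_{w+k}$ above no element of $A'$. Let $g$ be a net point near $Q\mathbf 1_S$, chosen as a function of $A'$, and put $\chi(v)=\P(v\in S\mid g)$. Then $\|Q\mathbf 1_S-Q\chi\|\le4\eps$.

Fix a finite $a'<a$. Given $A'$, a vertex $u\in L_w$ is below no element of $A$ with probability at most $\exp(-a'\alpha Q\mathbf 1_S(u))$. Using $H(A,A')\le H(g)+H(A\mid g)+H(A'\mid A)$, we obtain
\[
\ln Z(L_w\cup L_{w+k};\theta)\le
\lam\,\E\Big[\alpha\sum_{v\in L_{w+k}}\sigma(\chi(v))+\alpha'\sum_{u\in L_w}e^{-a'\alpha Q\chi(u)}\Big]+(O(a'\eps)+o(1))\lam N.
\]
By Jensen's inequality, $e^{-a'\alpha Q\chi}\le Qe^{-a'\alpha\chi}$. Substituting $t=\alpha\chi(v)$, the main term is at most $(1+o(1))\lam N$ times
\[
\max_t\{\sigma(t)+\theta_{w+k}t+\alpha'e^{-a't}\}
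=\max_{s,t}\{\sigma(s)+\sigma(t)+\theta_ws+\theta_{w+k}t-a'st\}.
\]
Let $\eps\to0$, and then $a'\to a$.
\end{proof}

Let $\cK$ be the convex hull of the phases, and let $d(r)$ be the $\ell^1$-distance from $r$ to $\cK$. With $h(\theta)=\max_{\rho\in\cK}\theta\cdot\rho$, linear programming duality gives a finite set $\Theta\subseteq[-1,1]^\Lambda$ such that
\[
d(r)=\max_{\theta\in\Theta}\{\theta\cdot r-h(\theta)\}\qquad\text{for all }r .
\]

\begin{lemma}\label{l:deficit}
Fix $\eps>0$. For any event $E$ of positive probability, the function $q(v)=\mu(v\in I\mid E)/\lam$ satisfies
\[
\E\,(d(q|_\ch)-\eps)_+=O\Big(\frac{\ln(1/\mu(E))}{\lam N}\Big).
\]
The implicit constant depends only on $k$, $a$ and $\eps$.
\end{lemma}

\begin{proof}
As $t\downarrow0$, the maximizers of $\Psi(r)+t\theta\cdot r$ approach the set of phases. So we can fix $t>0$ such that this maximum is at most $\Pi+th(\theta)+t\eps/4$ for all $\theta\in\Theta$. Suppose that $d(r)\ge\eps$, and choose $\theta\in\Theta$ attaining $d(r)$. By Lemma~\ref{l:pressure},
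\[
f(r)\le\ln Z(V;t\theta)-t\lam\sum_j|L_j|\theta_jr_j\le\ln Z-\tfrac12t\lam N d(r).
\]
For all other $r$ we have $f(r)\le\ln Z$. Now apply \eqref{e:chain} to $\mu(\,\cdot\mid E)$, for which $\Phi=\ln Z+\ln\mu(E)$.
\end{proof}

\section{Long-range order}\label{s:order}

For a probability measure $\pi$ on a layer, put $I(\pi)=\lam^{-1}\sum_{v\in I}\pi(v)$. Call $\pi$ \emph{$s$-spread} if $\max\pi\le1/s$. In this section, closeness of vectors refers to the maximum norm.

\subsection{Densities vary slowly}

\begin{lemma}\label{l:hom}
Fix $\eps,R,C>0$. Let $(u,u')$ be a random pair of vertices of $L_j$, always at distance at most $R$. Suppose that their laws $\pi,\pi'$ are $s$-spread, where $s\le n^C$. Then
\[
\mu(|I(\pi)-I(\pi')|\ge\eps)\le2e^{-c\lam s},
\]
where $c>0$ depends only on $k,a,\eps,R,C$.
\end{lemma}

\begin{proof}
Let $E=\{I(\pi)-I(\pi')\ge\eps\}$, and define $q$ as in Lemma~\ref{l:deficit}. Then $\E[q(u)-q(u')]\ge\eps$.

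A \emph{step} is an ordered pair $(v,v')$ in $L_j$ at distance $2$. There are $\Theta(Nn^2)$ steps. A uniform step extends to a pair $\ch,\ch'$ of uniform maximal chains that differ only on level $j$. All points of $\cK$ have the same coordinate sum, so
\[
|q(v)-q(v')|\le d(q|_\ch)+d(q|_{\ch'}).
\]
By Lemma~\ref{l:deficit}, for fixed $\delta>0$,
\begin{equation}\label{e:steps}
\sum_{\text{steps}}(|q(v)-q(v')|-\delta)_+=O\big(n^2\lam^{-1}\ln(1/\mu(E))\big).
\end{equation}

Fix an integer $t\ge C+2$. Choose uniformly random sequences of $t$ distinct elements from $u\cap u'$ and from $[n]\setminus(u\cup u')$. Starting at $u$, exchange the elements of the first sequence for those of the second, one at a time. Then change $u\setminus u'$ into $u'\setminus u$ in at most $R$ steps, and finally undo the $t$ exchanges. This gives a path from $u$ to $u'$ with at most $\ell=2t+R$ steps.

Each step of this path equals a prescribed step with probability $O(1/(n^2s))$. Indeed, for the $i$th exchange there are $O(n^{2i-2})$ possible values of $u$, each of probability at most $1/s$, and each leads to the prescribed step with probability $O(n^{-2i})$. The last $t$ steps are symmetric. For a middle step the probability is $O(n^{-2t})$, even given $(u,u')$.

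Thus \eqref{e:steps} gives $\eps\le\ell\delta+O(\ln(1/\mu(E))/(\lam s))$. Take $\delta=\eps/(2\ell)$, and then interchange $\pi$ and $\pi'$.
\end{proof}

For a large fixed $T$, define the \emph{local profile} $r^z\in\R^\Lambda$ of $I$ at $z$ by $r^z_j=I(\pi)$, where $\pi$ is uniform on $L_j\cap B(z,T)$. This measure is $n^{T-2}$-spread. By Lemma~\ref{l:hom}, for fixed $\eps$ and $z,z'$ at bounded distance,
\begin{equation}\label{e:near}
\mu(\|r^z-r^{z'}\|_\infty\ge\eps)\le e^{-\Omega(\lam n^{T-2})}.
\end{equation}

\subsection{Regular vertices}

The \emph{tests} of a vertex $v$ are the following measures:
\begin{itemize}
\item for each $j\in\Lambda$ with $|j-|v||>k$, the uniform measure on $\Gamma_j(v)$;
\item for each $j=|v|\pm k$ in $\Lambda$, the law $\pi_{v,j}$ of the vertex obtained by choosing $u\in\Gamma_j(v)$ and then an element of $\Gamma_{|v|}(u)\setminus\{v\}$, both uniformly.
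\end{itemize}
Every test is $\Omega(n^{k+1})$-spread and is supported in $B(v,2M)$.

When $j=|v|\pm k$ is understood, we write $\Gamma(v)=\Gamma_j(v)$, and $\Gamma(u)=\Gamma_{|v|}(u)$ for $u\in L_j$. We write $\langle\cdot\rangle$ for the average over $u\in\Gamma(v)$. Define
\begin{align*}
X_v&=\text{the proportion of }u\in\Gamma(v)\text{ with }I\cap\Gamma(u)\subseteq\{v\},\\
X^*_v&=\text{the proportion of }\Gamma(v)\text{ not hit by }I\setminus\{v\},\\
Y_v&=\text{the proportion of }\Gamma(v)\text{ that lies in }F.
\end{align*}
If $v\notin I$, then $X_v^*\le Y_v\le X_v$.

We say that $v$ is \emph{$\delta$-regular for $r\in\R^\Lambda$} if (R1) below holds and, when $a<\infty$, (R2) and (R3) hold for each $j=|v|\pm k$ in $\Lambda$.
\begin{itemize}
\item[(R1)] Each test $\pi$ of $v$, on level $i$ say, has $|I(\pi)-r_i|\le\delta$.
\item[(R2)] $|X_v-\langle\varphi(Y_u)\rangle|\le\delta$ and $|I(\pi_{v,j})-\langle Y_u\rangle|\le\delta$.
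\item[(R3)] The elements of $I$ whose levels differ from $j$ by less than $k$ hit at most a $\delta$-proportion of $\Gamma(v)$.
\end{itemize}
Vertices are \emph{far apart} if their pairwise distances exceed $20M$.

\begin{lemma}\label{l:reg}
Fix $\delta,C>0$ and $T\ge C+k+3$. If $v_1,\dots,v_t$ are far apart and $t\le n^C$, then
\[
\mu(\text{no $v_i$ is $\delta$-regular for $r^{v_i}$})\le e^{-\Omega(nt)}.
\]
\end{lemma}

\begin{proof}
Suppose that half of the $v_i$ fail (R1). Then $\Omega(t)$ of them fail on the same level and in the same direction. There are $e^{O(t)}$ choices for these vertices and their tests. The average of the tests is $\Omega(tn^{k+1})$-spread, and so is the average of the corresponding uniform measures on balls. Lemma~\ref{l:hom} therefore gives the bound $e^{-\Omega(nt)}$.

Conditions (R2) and (R3) at $v$ depend only on $I\cap B(v,4M)$. It suffices to show that they fail with probability $e^{-\Omega(n)}$, given $I$ outside this ball.

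For (R2), condition also on all levels except $|v|$. This determines every $Y_u$. The conditional means of $X_v$ and $I(\pi_{v,j})$ are $\langle\varphi(Y_u)\rangle+o(1)$ and $\langle Y_u\rangle+o(1)$. A vertex other than $v$ on this level is comparable with an $O(1/n)$-proportion of $\Gamma(v)$, and these proportions sum to $O(n^k)$. So \eqref{e:bd} applies to both quantities with $\gamma=O(1/n)$.

For (R3), take one level at a time and condition on the others. Again each vertex hits an $O(1/n)$-proportion of $\Gamma(v)$. The expected proportion hit is $O(\lam n^{k-1})=o(1)$, and \eqref{e:bd} applies.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{l:det}
Let $a<\infty$. For each $\eps>0$ there are $R,\delta>0$ with the following property. Suppose that $d(r)\le\delta$ and that every vertex of $B(z,R)$ is $\delta$-regular for $r$. Then $r$ is within $\eps$ of a phase $\rho$. If $|z|\in\{w,w'\}$, then $X_z$ and $X_z^*$, taken towards the opposite end of $[w,w']$, are within $\eps$ of $\varphi(\rho_{|z|})$.
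\end{lemma}

\begin{proof}
The vector $r$ is within $\delta$ of a convex combination of phases. One of them, with support $[w,w']$, has weight $\Omega(1)$. Hence $r_w,r_{w'}>\delta$ if $\delta$ is small.

A vertex of $I$ on a level outside $[w,w']$ has a test on level $w$ or $w'$ with $I(\pi)=0$. So $B(z,R)$ contains no such vertex. The tests $\pi_{v,j}$ then give $r_i\le\delta$ for $i\notin[w,w']$. Thus $r$ is within $O(\delta)$ of the segment between the phases supported on $[w,w']$. In particular,
\begin{equation}\label{e:sum}
r_w+r_{w'}=\xi+\eta+O(\delta).
\end{equation}

From now on consider vertices $v$ on levels $w$ and $w'$, with $\Gamma(v)$ on the opposite level. Each step below shrinks the ball by $O(M)$. By (R3), $X_v-X_v^*\le\delta$, and at most a $\delta$-proportion of $\Gamma(v)$ lies in $I$. So (R1) and (R2) give
\begin{equation}\label{e:rec}
X_v=\langle\varphi(X_u)\rangle+O(\delta),\qquad \langle X_u\rangle=r_{|v|}+O(\delta).
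\end{equation}

The function $\varphi$ is decreasing, and the iterates of $\varphi\circ\varphi$ starting from $1$ decrease to $\xi$. Iterate the first equation of \eqref{e:rec}, starting from $X\le1$. For any $\gamma>0$, taking $R$ large and then $\delta<\gamma$ small, we get $\eta-\gamma\le X_v\le\xi+\gamma$ throughout $B(z,R/2)$.

By convexity, $\varphi(t)\le\xi+\eta-t$ on $[\eta,\xi]$. Together with \eqref{e:sum} and \eqref{e:rec}, this bounds each $X_v$ from above by the value of $r$ on the opposite level, plus $O(\gamma)$. In particular $X_u\le r_{|v|}+O(\gamma)$ for $u\in\Gamma(v)$. The average of these $X_u$ is $r_{|v|}+O(\gamma)$, so $\langle|X_u-r_{|v|}|\rangle=O(\gamma)$. Therefore
\[
X_v=\varphi(r_{|v|})+O(\gamma).
\]
Substituting this in the second equation of \eqref{e:rec} gives $r_{w'}=\varphi(r_w)+O(\gamma)$. By strict convexity, the graph of $\varphi$ meets the segment from $(\eta,\xi)$ to $(\xi,\eta)$ only at its ends. Taking $\gamma$ small completes the proof.
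\end{proof}

\subsection{A single phase}

\begin{lemma}\label{l:pure}
Fix $\eps,C>0$, and let $T$ be sufficiently large in terms of $k,a,\eps,C$. For each $z$, the profile $r^z$ is within $\eps$ of a phase with probability at least $1-e^{-n^C}$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. We first show that $d(r^z)\le\delta$ outside an event of probability $e^{-\Omega(\lam n^{T-2})}$.

Choose a uniform maximal chain through a uniform vertex of $L_{|z|}\cap B(z,T)$. Its law has density $O(Nn^{2-T})$ with respect to that of $\ch$. Its marginal $\pi_j$ on level $j$ is $\Omega(n^{T-2})$-spread. Let $r=(I(\pi_j))_j$ and, for $\theta\in\Theta$, let $E=\{\theta\cdot r-h(\theta)\ge\delta/2\}$. Taking expectations conditional on $E$, and using Lemma~\ref{l:deficit}, gives
\[
\delta/2\le\delta/4+O\big(\ln(1/\mu(E))/(\lam n^{T-2})\big).
\]
So $\mu(E)\le e^{-\Omega(\lam n^{T-2})}$. Lemma~\ref{l:hom} lets us replace $r$ by $r^z$, which proves the claim. Now put $t=n^C$.

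\emph{Case 1: $a<\infty$.} Take $R$ and $\delta$ from Lemma~\ref{l:det}. Greedily choose $z_1,\dots,z_t$ within bounded distance of $z$, with pairwise distances greater than $2R+20M$. By Lemma~\ref{l:reg}, outside an event of probability $n^{O(t)}e^{-\Omega(nt)}$, some ball $B(z_i,R)$ consists of vertices $v$ that are $\delta/2$-regular for $r^v$. By \eqref{e:near} we may assume that they are all $\delta$-regular for $r^z$. Lemma~\ref{l:det} now applies.

\emph{Case 2: $a=\infty$.} The supports of two distinct phases contain levels that differ by at least $k$. It therefore suffices to rule out $r_i^z,r_j^z\ge\delta$ with $j-i\ge k$.

Let $S=L_i\cap B(z,T)$. By the Gibbs property and Chernoff's bound, the event that $r^z_i\ge\delta$ and $|F\cap S|\le\delta|S|/2$ has probability $e^{-\Omega(\lam|S|)}$. If $|F\cap S|>\delta|S|/2$, then $t$ independent uniform elements of $S$ are far apart and lie in $F$ with probability at least $(\delta/4)^t$.

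On the other hand, fix $u_1,\dots,u_t\in S$ that are far apart. If they lie in $F$, then $I$ misses $\bigcup_l\Gamma_j(u_l)$, a set of size $\Omega(tD_k)$. By Lemma~\ref{l:hom}, this happens together with $r^z_j\ge\delta$ with probability $e^{-\Omega(t\lam D_k)}$. So the remaining event has probability at most $(4/\delta)^te^{-\Omega(t\lam D_k)}=e^{-\omega(t)}$.
\end{proof}

The \emph{profile} of $I$ is the vector $(|I\cap L_j|/(\lam|L_j|))_{j\in\Lambda}$. Fix $\eps_0>0$ smaller than a third of each positive coordinate of a phase, and smaller than a third of the distance between any two phases. Let $\cG_\rho$ be the event that the profile is within $\eps_0$ of $\rho$.

\begin{proposition}\label{p:order}
Fix $\eps,\delta,C>0$ and a phase $\rho$.
\begin{enumerate}
\item[(a)] Outside a negligible event, the profile is within $\eps$ of a phase.
\item[(b)] If $\pi$ is an $s$-spread measure on $L_j$ and $s\le n^C$, then $\mu(\cG_\rho,\ |I(\pi)-\rho_j|\ge\eps)\le3e^{-c\lam s}$. Here $c>0$ depends only on $k,a,\eps,C$.
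\item[(c)] If $v_1,\dots,v_t$ are far apart and $t\le n^C$, then $\mu(\cG_\rho,\ \text{no $v_i$ is $\delta$-regular for $\rho$})\le e^{-\Omega(nt)}$.
\item[(d)] On $\cG_\rho$, outside a negligible event, all but $Nn^{-C}$ vertices are $\delta$-regular for $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma>0$ be small and $T$ large. Apply Lemma~\ref{l:pure} at every vertex, and \eqref{e:near} to every pair at distance $1$. Since $V$ is connected, all the local profiles are within $\gamma$ of a single phase, outside an event of probability $e^{-n^{C+2}}$. The $j$th coordinate of the profile is the average of $r^z_j$ over $z\in L_j$. As $C$ is arbitrary, this proves (a), and on $\cG_\rho$ the phase in question is $\rho$.

For (b), sample $u$ from $\pi$ and then $u'$ uniformly from $L_j\cap B(u,T)$. The law $\pi'$ of $u'$ is $s$-spread, and $I(\pi')=\sum_u\pi(u)r^u_j$. Now use Lemma~\ref{l:hom}. Part (c) follows from Lemma~\ref{l:reg}.

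For (d), let $t=n^{C'}$ for any fixed $C'$. If more than $Nn^{-C}$ vertices are irregular, then $t$ independent uniform vertices are irregular and far apart with probability at least $n^{-O(t)}$. By (c), this event has probability at most $n^{O(t)}e^{-\Omega(nt)}$ on $\cG_\rho$.
\end{proof}

We will often use the following case of (b). If $j\in[w,w']$ and $S\subseteq L_j$, then
\begin{equation}\label{e:void}
\mu(\cG_\rho,\ I\cap S=\emptyset)\le3\exp\big(-c\lam\min\{|S|,n^{k+5}\}\big),
\end{equation}
where $c>0$ depends only on $k$ and $a$.

\section{Reducing to central layers}\label{s:central}

For a phase $\rho$, put $\nu=w+w'-n$. Call $\rho$ \emph{central} if $|\nu|\le1$ and $\nu(\rho_w-\rho_{w'})\ge0$. The parity of $\nu$ is the same for all phases. Hence there is either one central phase, or there are two that are exchanged by complementation.

\begin{proposition}\label{p:select}
If $\rho$ is not central, then $\cG_\rho$ is negligible.
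\end{proposition}

\begin{proof}
Suppose that $\mu(\cG_\rho)\ge e^{-n^C}$ along a subsequence, and let $I$ have law $\mu(\,\cdot\mid\cG_\rho)$. By complementation we may assume $\nu>0$, since $\nu=0$ is central. The law of $I$ is invariant under permutations of $[n]$, and negligible events remain negligible. So
\[
\Phi(I)=\ln Z-O(n^C),\qquad \P(v\in I)=\lam(\rho_{|v|}+o(1)).
\]
We split $I$ into $I_0=\{v\in I:1\notin v\}$ and $I_1=I\setminus I_0$, and estimate the two halves.

\emph{Step 1: the gain from separating the halves.} If $a=\infty$, put $I_0'=I_0$. Otherwise, let $P$ be the set of $u\in L_w$ with $1\notin u$ that are hit by $I_1$ but not by $I_0$. Form $I_0'$ by adding each element of $P$ to $I_0$ independently with probability $\lam/(1+\lam)$. Then $I'_0$ is an antichain, and $(I_0',I_1)$ determines $I$. Hence
\[
\Phi(I_0')+\Phi(I_1)\ge\Phi(I)+\ln(1+\lam)\,\E|P|.
\]
If $u\in P$, then $1\in z\setminus u$ for every $z\in I$ comparable with $u$. By symmetry, $\E|P|=O(N/n)$. Conversely, $u\in P$ whenever a vertex $z\in L_{w'}$ is the only element of $I$ hitting $u$ and $1\in z\setminus u$. By symmetry, Proposition~\ref{p:order}(d) and Lemma~\ref{l:det},
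\[
\E|P|\ge\frac kn\,\E\sum_{z\in I\cap L_{w'}}|\Gamma_w(z)|X_z^*=\frac kn(\kappa-o(1))N.
\]
Thus, for finite and infinite $a$ alike,
\begin{equation}\label{e:gain}
\Phi(I_0')+\Phi(I_1)\ge\ln Z+(k\kappa-o(1))\lam N/n.
\end{equation}

\emph{Step 2: an upper bound for each half.} The antichain $I_0'$ has marginals $\lam(\rho_{|v|}+o(1))$ on sets avoiding $1$, and $0$ on the other sets. Let $\tau$ be the first level at which $\ch$ contains $1$; it is uniform on $[n]$. In \eqref{e:chain}, bound $f$ by $\ln Z$ when $\tau>w'$, and by the second term of the minimum otherwise. That term vanishes for $\tau\le\min\Lambda$. With $\Sigma=\sum_j(w'-j)\sigma(\rho_j)$, we get
\begin{equation}\label{e:half}
\Phi(I_0')\le\frac{n-w'}n\ln Z+(\Sigma+o(1))\frac{\lam N}n.
\end{equation}

Every element of $I$ on the lowest level of $V$ fails (R1) on level $w'$ when $\delta$ is small. By Proposition~\ref{p:order}(d) and subadditivity, deleting this level from $I_1$ lowers $\Phi$ by at most $o(\lam N/n)$. After doing so, remove the element $1$ from every remaining set. The result is an antichain in $V$ whose sets avoid $1$, with the phase moved down by one level. So $\Phi(I_1)$ satisfies \eqref{e:half} with $n-w'+1$ in place of $n-w'$.

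\emph{Step 3: comparison.} Combine these two bounds with \eqref{e:gain} and $\ln Z=(\Pi+o(1))\lam N$. In the limit,
\[
(2w'-n-1)\Pi\le2\Sigma-k\kappa.
\]
If $a=\infty$, this reads $(\nu+k-2)k\le k(k-1)$, so $\nu=1$.

If $a<\infty$, then $2w'=n+\nu+k$ and $2\Sigma-k\kappa=k\Pi+k(\rho_w-\rho_{w'})$. Hence
\[
\nu-1\le k(\rho_w-\rho_{w'})/\Pi .
\]
The right side is less than $1$, since $\Pi>k\xi$. So $\nu=1$ and $\rho_w\ge\rho_{w'}$. In both cases $\rho$ is central.
\end{proof}

\begin{proposition}\label{p:trunc}
We have $\mu_{B_n,\lam}(I\not\subseteq V)\le e^{-n^4}$.
\end{proposition}

\begin{proof}
Let $v\in B_n$ have level $j>n/2+M$. Let $U$ consist of the levels of $B_n$ up to $j$, and let $S$ be the family of proper subsets of $v$. The probability that $v\in I\subseteq U$ is at most $\mu_{U,\lam}(I\cap S=\emptyset)$.

Put $n'=2(j-M)$, so that $n<n'\le2n$, and define $V'\subseteq B_{n'}$ in the same way as $V$. In the poset formed by the levels of $B_{n'}$ up to $j$, the sets $S$ and $U$ are down-sets and $V'$ is an up-set. By Lemma~\ref{l:mono}, our probability is at most $\mu_{V',\lam}(I\cap S=\emptyset)$.

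Take the worst $v$ for each $n$. Along a subsequence of any subsequence, $(n',\lam)$ satisfies our standing assumptions, possibly with another value of $a$. A central phase for $n'$ has $w\le n'/2$, so $|S\cap L_w|=\Omega(n^M)$. By Propositions~\ref{p:order}(a) and~\ref{p:select}, together with \eqref{e:void}, the probability is $e^{-\Omega(n^5)}$. Sum over $v$, and treat the lower levels by complementation.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

Fix a central phase $\rho$. A vertex $v$ on a level outside $[w-1,w'+1]$ has $\lam|\Gamma_j(v)|=\omega(n)$ for $j=w$ or $j=w'$. By \eqref{e:void},
\begin{equation}\label{e:outer}
\mu(\cG_\rho,\ v\in I)=e^{-\omega(n)}.
\end{equation}
It remains to study level $w'+1$; level $w-1$ is symmetric. Put $\zeta=a\rho_w/(2(k+1))$ if $a<\infty$, and $\zeta=0$ otherwise. For $a<\infty$ and $v\in L_{w'+1}$ we have
\[
\lam\rho_w|\Gamma_w(v)|=(\zeta+o(1))n.
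\]

\subsection{When the next layer is empty}

\begin{lemma}\label{l:upper}
If $a<\infty$ and $v\in L_{w'+1}$, then $\mu(\cG_\rho,\ v\in I)\le e^{-(\zeta-o(1))n}$.
\end{lemma}

\begin{proof}
Let $S=\Gamma_w(v)$, and let $W$ be the set of vertices not hit by $\{v\}$. Let $X$ be the proportion of $S$ not hit by $I\cap W$. If $v\in I$, we may delete $v$ and add any subset of these $X|S|$ vertices, and the result determines $I$. Hence
\[
\mu(v\in I,\ X\ge t)\le\lam(1+\lam)^{-t|S|}.
\]
It suffices to show, for fixed $\eps>0$, that $X\ge\rho_w-O(\eps)$ on $\cG_\rho$ outside an event of probability $e^{-\omega(n)}$.

Let $c_z$ be the proportion of $S$ hit by $z\in W$. If $|z|\le w$, then $c_z=0$. Always $|v\setminus z|\ge1$, so $c_z=O(1/n)$. If $|z|\le w'$, then $|v\setminus z|\ge2$, so $c_z=O(n^{-2})$. We consider three ranges of levels.

\emph{Levels above $w'$.} Any $\sqrt n$ vertices on one such level have $\Omega(n^{k+3/2})$ subsets on level $w$. By \eqref{e:void}, they all lie in $I$ with probability $e^{-\Omega(n^{3/2})}$ on $\cG_\rho$. Only $n^{O(1)}$ vertices have $c_z>0$. A union bound therefore shows that these levels hit an $O(n^{-1/2})$-proportion of $S$, outside an event of probability $e^{-\omega(n)}$.

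\emph{Levels strictly between $w$ and $w'$.} Given the other levels, each of these hits an expected proportion $O(\lam n^{k-1})=o(1)$. Apply \eqref{e:bd} with $\gamma=O(n^{-2})$.

\emph{Level $w'$.} Let $\pi$ be the law of a uniform element of $\Gamma_{w'}(u)\cap W$, for uniform $u\in S$. It is $\Omega(n^{k+2})$-spread. Condition on all other levels. The expectation of $I(\pi)$ is $\pi(F)+o(1)$. By Jensen's inequality, the expected proportion of $S$ not hit by $I\cap W\cap L_{w'}$ is at least $\varphi(\pi(F))-o(1)$.

By \eqref{e:bd}, both quantities are within $\eps$ of their expectations, outside an event of probability $e^{-\Omega(n^2)}$. With the same exception, Proposition~\ref{p:order}(b) gives $I(\pi)\le\rho_{w'}+\eps$ on $\cG_\rho$. Since $\varphi(\rho_{w'})=\rho_w$, the lemma follows.
\end{proof}

\subsection{When the next layer is occupied}

Suppose that $\zeta<\ln2$, and fix $\zeta'\in(\zeta,\ln2)$. For $v\in L_{w'+1}$, let $\Gamma[v]$ be the set of vertices hit by $\{v\}$. Let $A_v$ be the set of elements of $\Gamma[v]$ not hit by $I\setminus\Gamma[v]$. Call $v$ \emph{open} if $\lam|A_v|\le\zeta'n$.

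\begin{lemma}\label{l:lower}
For $v\in L_{w'+1}$ we have $\mu(\cG_\rho,\ v\text{ is not open})=o(1)$. Moreover, the event that at least $N/2$ vertices are open and $I\cap L_{w'+1}=\emptyset$ is negligible.
\end{lemma}

\begin{proof}
The levels within $k$ of $|v|$ contribute $O(\lam n^k)=o(n)$ to $\lam|A_v|$.

Next let $u\in\Gamma[v]$ lie on a level $i<w$ or $i>|v|+k$. Let $j$ be the end of $[w,w']$ farther from $i$, and put $\ell=|i-j|$. Then $\lam n^\ell\to\infty$. If $u\in A_v$, then $I$ misses $\Gamma_j(u)\setminus\Gamma[v]$, a set of size $\Omega(n^\ell)$. There are $O(n^{\ell+1})$ choices of $u$ on level $i$. By \eqref{e:void}, their expected contribution on $\cG_\rho$ is $o(n)$.

The only level left is $w$, in the case $a<\infty$. Fix $\eps>0$. By Proposition~\ref{p:order}(c) with $t=1$ and Lemma~\ref{l:det}, we have $X_z\le\rho_w+\eps$ for all $z\in\Gamma_{w'}(v)$, outside a subset of $\cG_\rho$ of probability $o(1)$. A uniform element $u$ of $\Gamma_w(z)$, for uniform $z\in\Gamma_{w'}(v)$, is uniform in $\Gamma_w(v)$. If $u\in A_v$, then either $u$ is counted by $X_z$, or $u$ lies below an element of $I\cap\Gamma_{w'}(v)$. The latter has probability at most $(k+1)\lam=o(1)$. So $|A_v\cap L_w|\le(\rho_w+2\eps)|\Gamma_w(v)|$ outside a subset of $\cG_\rho$ of probability $o(1)$. This proves the first claim.

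For the second, partition $L_{w'+1}$ into $n^{O(1)}$ classes of vertices that are far apart. For one class, condition on $I$ outside the sets $\Gamma[v]$. This determines the sets $A_v$, and the events $v\in I$ become independent. For an open $v$ the probability is at least $\lam(1+\lam)^{-|A_v|}\ge\lam e^{-\zeta'n}$. Some class has $Nn^{-O(1)}$ open vertices, so the event has probability at most $n^{O(1)}\exp(-Ne^{-\zeta'n}n^{-O(1)})$. This is negligible because $\zeta'<\ln2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:trunc} we may work with $\mu$. By Propositions~\ref{p:order}(a) and~\ref{p:select}, $\cG_\rho$ holds for some central $\rho$ outside a negligible event. On $\cG_\rho$ every level in $[w,w']$ is occupied. By \eqref{e:outer}, with high probability no level outside $[w-1,w'+1]$ is occupied.

If $\zeta>\ln2$, then Lemma~\ref{l:upper} and a union bound show that level $w'+1$ is empty with high probability. If $\zeta<\ln2$, then Lemma~\ref{l:lower} and Markov's inequality show that it is occupied with high probability. The same holds for level $w-1$, with $\rho_{w'}$ in place of $\rho_w$.

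If $a=\infty$, the occupied levels are therefore $[w-1,w'+1]$. These are $k+2$ central layers.

Now let $a<\infty$. By complementation, assume that $(\rho_w,\rho_{w'})=(\xi,\eta)$. Since $y\le1<x_k$, level $w-1$ is occupied. Level $w'+1$ is occupied if $x<x_k$, and empty if $x>x_k$. By Lemma~\ref{l:mf}, these cases are $a<a_k$ and $a>a_k$. The levels $[w-1,w'+1]$ are $k+3$ central layers. If $a>a_k$, then $\xi>\eta$ and so $\nu\in\{0,1\}$. Thus $[w-1,w']$ gives $k+2$ central layers.
\end{proof}

\section{Antichains of a given size}\label{s:size}

To condition on $|I|=m$ we need a bound on the variance of $|I|$. This is the only place where the exceptional ranges arise.

\begin{lemma}\label{l:var}
There is a constant $C_0=C_0(k)$ with the following property. If $a$ is finite and $a\ne e$, or if $\lam D_k\ge C_0\ln n$, then $\operatorname{Var}_\mu|I|=O(\lam N)$.
\end{lemma}

\begin{proof}
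Let $I,J$ be independent samples from $\mu$. Fix a central phase $\rho$, and let $\cG$ be the event that both samples lie in $\cG_\rho$. We claim that the components $K$ of $(I,J)$ satisfy
\begin{equation}\label{e:comp}
\E\Big[\mathbf 1_\cG\sum_K|K|^2\Big]=O(\lam N).
\end{equation}

\emph{Deduction of the lemma.} The size $|I|$ has the same law in each central phase, so it suffices to bound $\E[\mathbf 1_\cG(|I|-|J|)^2]$. With $\partial_K=|K\cap I|-|K\cap J|$,
\[
(|I|-|J|)^2=\sum_K\partial_K^2+\sum_K\partial_K(|I|-|J|-\partial_K).
\]
Exchanging $I$ and $J$ on $K$ preserves the measure and negates the $K$th term of the second sum. If $|K|\le\eps_0\lam N/4$, it also preserves $\cG$ outside a negligible event, by Proposition~\ref{p:order}(a). Such terms therefore contribute $o(1)$. Every other term is $O(|K|^2)$ on $\cG$, since $|I|+|J|=O(\lam N)$. So \eqref{e:comp} implies the lemma.

\emph{Marked vertices.} If $a<\infty$, fix a small $\eps>0$ and take $R,\delta$ from Lemma~\ref{l:det}. Call $v\in I$ \emph{marked} if some vertex of $B(v,R)$ is not $\delta$-regular for $\rho$. If $a=\infty$, put $R=0$, and call $v\in I$ marked if $|v|\notin[w,w']$. Make the same definitions for $J$. Unmarked vertices lie on the levels $[w,w']$. Put $R'=2R+20M$.

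Fix an end $j\in\{w,w'\}$. Set $q_v=\rho_j+O(\eps)$ if $a<\infty$ and $|v|=j$, and set $q_v=2$ otherwise. Let $A,A'$ be disjoint sets of size $O(n^2)$, where the elements of $A'$ have pairwise distances greater than $R'$. For a suitable constant in the $O(\eps)$ term and any fixed $C_1$, we claim that
\begin{equation}\label{e:marked}
\mu(\cG_\rho,\ A\cup A'\subseteq I,\ A\text{ unmarked},\ A'\text{ marked})\le n^{-C_1|A'|}\prod_{v\in A}\lam q_v+e^{-n^3}.
\end{equation}
When $a=\infty$, this requires $C_0$ to be large in terms of $k$ and $C_1$.

Suppose first that $a=\infty$. Deleting $A$ from $I$ costs a factor $\lam^{|A|}$ and preserves $\cG_\rho$ outside a negligible event. A positive proportion of $A'$ lies on one level, which differs by at least $k$ from $w$ or from $w'$. So $I$ misses a prescribed set of size $\Omega(|A'|D_k)$ on level $w$ or $w'$. Now \eqref{e:void} gives \eqref{e:marked}.

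Suppose next that $a<\infty$. By Lemma~\ref{l:det}, each unmarked $v\in I\cap L_j$ has $X_v^*\ge\varphi(\rho_j)-\eps$. The vertices counted by $X_v^*$ form disjoint sets for different $v\in I$, and they all lie on one level. Delete $A$, and add any subset of the vertices counted for $v\in A\cap L_j$. This gives an antichain that determines $I$. Since $\varphi(\varphi(\rho_j))=\rho_j$, the probability that $A$ is an unmarked subset of $I$ is at most
\[
p_1=\lam^{|A|}(\rho_j+O(\eps))^{|A\cap L_j|}.
\]
By Proposition~\ref{p:order}(c), the probability that $\cG_\rho$ holds and $A'$ is marked is at most $p_2=e^{-\Omega(n|A'|)}$. Use $\min\{p_1,p_2\}\le p_1^{1-\alpha}p_2^{\alpha}$ with $\alpha=(\ln n)^{-2}$. As $\lam^{-\alpha}=1+o(1)$, this proves \eqref{e:marked}.

\emph{Counting paths.} For each ordered pair $(u,u')$ in one component, fix a path from $u$ to $u'$ and follow it. On reaching a marked vertex $v$, skip to just after the last vertex of the path in $B(v,R')$, and stop if that last vertex is $u'$. Call the sequence of visited vertices a \emph{route}. Its marked vertices have pairwise distances greater than $R'$. An unmarked vertex is followed by a neighbour, and a marked vertex by a vertex within distance $R'+2M$. A route accounts for one pair $(u,u')$ if its last vertex is unmarked, and for at most $n^{O(1)}$ pairs otherwise.

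Specify the orientation of the component, which vertices of the route are marked, and which antichain contains each of them. Apply \eqref{e:marked} with $j=w'$ to the upper antichain and with $j=w$ to the lower one. In this way an unmarked vertex receives weight $\lam q_v$, and a marked vertex receives weight $n^{-C_1}$. For routes of length at most $n^2$, the additive errors sum to $e^{-\Omega(n^3)}$.

Steps between unmarked vertices go alternately up and down. Those that cross fewer than $k$ levels have total weight $O(\lam n^{k-1})=o(1)$. The others occur only when $a<\infty$. From a given vertex they have total weight at most $a\rho_{w'}+O(\eps)$ upwards, and at most $a\rho_w+O(\eps)$ downwards. By Lemma~\ref{l:mf}, $a^2\rho_w\rho_{w'}=xy<1$. So for small $\eps$, runs of $\ell$ such steps have total weight $O((1-c)^\ell)$, for some constant $c>0$.

A marked vertex has $n^{O(1)}$ choices for its position, for its antichain and for the next vertex, with an exponent that does not depend on $C_1$. For large $C_1$ its total weight is therefore $o(\lam)$. It follows that, for some $c'>0$ and all $\ell\le n^2$, the routes of length $\ell$ account for an expected
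\[
O(\lam N(1-c')^\ell)+e^{-\Omega(n^3)}
\]
pairs on $\cG$. The same count, applied to initial segments, shows that a longer route exists with probability $e^{-\Omega(n^2)}$. Since always $\sum|K|^2\le4^n$, we obtain \eqref{e:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Choose $\lam$ so that $\E_\mu|I|=m$. Under our standing assumptions, Proposition~\ref{p:order}(a) gives
\[
\E_\mu|I|=(\xi+\eta+k-1+o(1))\lam N,
\]
and this expectation is increasing in $\lam$. By Lemma~\ref{l:mf}, the map $a\mapsto x+y+(k-1)a$ is an increasing bijection of $(0,\infty)$. It sends $e$ to $2+(k-1)e$, and $a_k$ to $b_k$. So if $b<\infty$, then $\lam D_k$ tends to the preimage $a\ne e$ of $b$. If $b=\infty$, then $\lam\sim\beta/k$. With $C=2kC_0$, Lemma~\ref{l:var} applies in both cases.

Let $\rho$ be a central phase, so that $\mu(\cG_\rho)\ge1/3$. Given $I\setminus L_w$, the size $|I|$ is a constant plus a binomial random variable. Its conditional mean has expectation $m$ and variance $O(\lam N)$. By Chebyshev's inequality and the Gibbs property, with probability at least $1/4$ this mean is $m+O(\sqrt{\lam N})$ and $|F\cap L_w|=\Theta(N)$. The local limit theorem for the binomial distribution gives
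\begin{equation}\label{e:llt}
\mu(|I|=m)=\Omega\big((\lam N)^{-1/2}\big).
\end{equation}
Hence negligible events remain negligible after conditioning on $|I|=m$. Also, by Proposition~\ref{p:trunc}, almost all antichains of size $m$ lie in $V$.

Let $E$ be an event determined by $I$ in a ball $S$ of bounded radius, and condition on $I$ outside $L_w\setminus S$. Define $\cG'_\rho$ in the same way as $\cG_\rho$, but with $|I\cap L_w|$ replaced by its conditional mean. By Chernoff's bound and Proposition~\ref{p:order}(a), these two events differ by a negligible event. Both $E$ and $\cG_\rho'$ are determined by the conditioning. On $\cG'_\rho$ the remaining binomial variable has variance $\Omega(\lam N)$, so it takes any given value with probability $O((\lam N)^{-1/2})$. Together with \eqref{e:llt}, this gives
\[
\mu\big(E\cap\cG_\rho\bigm||I|=m\big)\le O(\mu(E\cap\cG_\rho))+e^{-n^2}.
\]

The events ``$v\in I$'' and ``$v$ is not open'' are of this kind. Therefore \eqref{e:outer} and Lemmas~\ref{l:upper} and~\ref{l:lower} hold for the uniform measure on antichains of size $m$ in $V$. The proof of Theorem~\ref{t:main} now applies without change.
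\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
By passing to subsequences, we may assume that $\beta\to0$ or that $\beta$ is bounded away from $0$. In the first case apply Theorem~\ref{t:size} with $k=1$, where $D_1=n/2$. In the second case apply Theorem~\ref{t:old}.
\end{proof}

\section{Concluding remarks}

We have not proved \cite[Conjecture 9.2]{JMP} at the sizes excluded from Theorem~\ref{t:size}. Theorem~\ref{t:main} does cover the corresponding activities. So for each excluded $m$ there is a size $m'=(1+o(1))m$ at which the conclusion of Theorem~\ref{t:size} holds.

The obstacle is the lower bound \eqref{e:llt}. At $a=e$ the symmetry between the two ends of a phase breaks, and the path count in Lemma~\ref{l:var} is critical. We expect a second transition of this kind, between the two sparse layers next to the support, when $\lam D_k$ is of order $\ln n$.

For the conjecture itself, a much weaker estimate than \eqref{e:llt} would be enough. The containment given by \eqref{e:outer} fails with probability $e^{-\omega(n)}$, so one only needs some $\lam$ with $\mu_{B_n,\lam}(|I|=m)\ge e^{-O(n)}$. This would follow if the number of antichains of size $m$ in $B_n$ were log-concave in $m$.

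\begin{thebibliography}{99}
\bibitem{BK} J.~Balogh and R.~A.~Krueger. A sharp threshold for a random version of Sperner's theorem. arXiv:2205.11630.
\bibitem{BMT} J.~Balogh, R.~Mycroft and A.~Treglown. A random version of Sperner's theorem. \emph{J. Combin. Theory Ser. A} 128 (2014), 104--110.
\bibitem{BM} A.~Basak and S.~Mukherjee. Universality of the mean-field for the Potts model. \emph{Probab. Theory Related Fields} 168 (2017), 557--600.
\bibitem{BS} J.~van den Berg and J.~E.~Steif. Percolation and the hard-core lattice gas model. \emph{Stochastic Process. Appl.} 49 (1994), 179--197.
\bibitem{BC} M.~Biskup and L.~Chayes. Rigorous analysis of discontinuous phase transitions via mean-field bounds. \emph{Comm. Math. Phys.} 238 (2003), 53--93.
\bibitem{CL} D.~Conlon and J.~Lee. Finite reflection groups and graph norms. \emph{Adv. Math.} 315 (2017), 130--165.
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon. Phase transitions and reflection positivity. I. \emph{Comm. Math. Phys.} 62 (1978), 1--34.
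\bibitem{HP} D.~Hadas and R.~Peled. On the critical fugacity of the hard-core model on regular bipartite graphs. arXiv:2603.27144.
\bibitem{HK} A.~Hamm and J.~Kahn. On Erd\H{o}s--Ko--Rado for random hypergraphs II. \emph{Combin. Probab. Comput.} 28 (2019), 61--80.
\bibitem{JMP} M.~Jenssen, A.~Malekshahian and J.~Park. On Dedekind's problem, a sparse version of Sperner's theorem, and antichains of a given size in the Boolean lattice. arXiv:2411.03400.
\bibitem{Kahn} J.~Kahn. Entropy, independent sets and antichains: a new approach to Dedekind's problem. \emph{Proc. Amer. Math. Soc.} 130 (2002), 371--378.
\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.
\bibitem{Kor} A.~D.~Korshunov. The number of monotone Boolean functions. \emph{Problemy Kibernet.} 38 (1981), 5--108.
\bibitem{Lov} L.~Lov\'asz. \emph{Combinatorial Problems and Exercises}. North-Holland, 1979.
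\bibitem{Sap} A.~A.~Sapozhenko. On the number of antichains in multilevelled ranked posets. \emph{Discrete Math. Appl.} 1 (1991), 149--169.
\bibitem{She} S.~Sheffield. \emph{Random Surfaces}. Ast\'erisque 304, 2005.
\bibitem{War} L.~Warnke. On the method of typical bounded differences. \emph{Combin. Probab. Comput.} 25 (2016), 269--299.
\bibitem{Yang} J.~Yang. Expansion between middle layers, maximum antichains, and largest families without long chains in the random Boolean lattice. arXiv:2612.01781.
\end{thebibliography}

\end{document}
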